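\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PL}{\mathrm{PL}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\cS}{\mathcal S}
\newcommand{\SK}{\mathcal S_{\mathrm K}}
\newcommand{\ST}{\mathcal S_{\mathrm T}}
\newcommand{\SF}{\mathcal S_{\mathrm{S5}}}
\newcommand{\Bool}{\mathbb B}
\newcommand{\dM}{\mathrm{DMor}}
\newcommand{\liff}{\leftrightarrow}
\newcommand{\extdM}{\mathrm{DMor}_{\liff}}
\newcommand{\nxt}{\lozenge}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ite}{\mathrm{ite}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Boolean bases and the size of modal formulae: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How much work does it take to see which Boolean operators shorten modal
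formulae? Berkholz, Kuske, and Schwarz found that the finite complete bases
fall into two classes, represented by the De~Morgan basis with and without
bi-implication. The classes are exponentially apart for the modal logics
$\mathrm K$ and $\mathrm T$, and they merge for $\mathrm{S5}$.

We give a short and self-contained proof of this classification. The
polynomial translations come from one recursion that never copies the largest
argument of an operator. The exponential lower bound comes from one explicit
reflexive Kripke structure, in which we count the pairs of worlds that a
formula tells apart.
\end{abstract}

\maketitle

\section{Introduction}

In propositional logic, passing from one finite complete basis to another
changes the size of formulae only polynomially \cite{Pra75}. Berkholz, Kuske,
and Schwarz \cite{BKS24,BKS25} determined what happens in modal logic. The
answer depends on whether all operators of the basis are \emph{locally
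monotone}, that is, increasing or decreasing in each argument. If they are,
the basis is polynomially equivalent to the De~Morgan basis. If not, it is
polynomially equivalent to the De~Morgan basis together with bi-implication.
Bases of the second kind are exponentially more succinct, even over reflexive
structures, but not over equivalence relations. This paper proves all parts of
this result (Theorems~\ref{T-translation}, \ref{T-gap}, and~\ref{T-S5})
directly from the definitions.

For the translations, we need to write a given operator in the target basis so
that a chosen argument occurs only once. Fixing all other arguments leaves one
of the four unary Boolean functions, so this task reduces to a few compositions
of unary functions. We then always choose the largest argument, and the
binomial theorem bounds the size of the result.

For the lower bound, we use a Kripke structure with two worlds for each binary
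word. A formula of size $O(n)$ with bi-implications is true in one and false
in the other, in a prescribed order, for all $2^n$ words of length $n$. A
structural induction shows that, with locally monotone operators, each
occurrence of $\nxt$ accounts for at most one such word.

\para{Related work}
The notion of a representation and the hard formulae $\varphi_n$ are taken
from \cite{BKS25}, as is the idea of comparing two equally labelled worlds of
which only one sees a model of $\varphi_n$. In that paper, translations pass
through the (extended) De~Morgan basis, need separate constructions for
negation, disjunction, and bi-implication, and are analysed by means of
derivatives and ranks of formulae. The lower bound there builds a structure
that depends on the candidate formula, with one case for each polarity. None
of these steps is needed below. For $\mathrm{S5}$, we keep the idea of
\cite{BKS25}, which adapts the balancing of propositional formulae
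\cite{Spi71}, and only shorten its execution.

Pfau \cite{Pfa26} gave a second proof of the exponential gap. He develops a
variant of the game of Hella and Vilander \cite{HV19}, shows that it captures
the number of modal operators, and derives lower bounds from it. His work also
covers reflexive transitive structures, reflexive symmetric structures, and
computation tree logic, which we do not treat. Modal logics over restricted
bases are surveyed in \cite{BCGM26}.

Our tools have classical ancestors. Extracting a non-monotone and a non-affine
function from a complete basis is part of Post's completeness theorem
\cite{PM90}, on which \cite{BKS25} also draws. Special treatment of the
largest subtree is familiar from heavy-path decompositions \cite{ST83}.
Counting separated pairs is in the spirit of Khrapchenko's method and of
formal complexity measures, see \cite{Juk12}. Exponential families of similar
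Kripke structures were used for other modal succinctness gaps, in combination
with games or extended syntax trees, in \cite{FHIK13,DFHI14}.

\section{Definitions}

\para{Boolean functions}
Let $\Bool=\{0,1\}$ and $f\colon\Bool^k\to\Bool$ with $k\ge0$. A
\emph{section} of $f$ in the $i$-th argument is a unary function obtained by
fixing all other arguments. It is thus one of the constants $0$ and $1$, the
identity $\id$, or the negation $\lnot$. We call $f$ \emph{increasing} in the
$i$-th argument if $\lnot$ is not among these sections, and \emph{decreasing}
if $\id$ is not. It is \emph{locally monotone} if, in each argument, it is
increasing or decreasing. All members of $\dM=\{\lnot,\land,\lor,\top,\bot\}$
are locally monotone, whereas $\liff$ is not. We put
$\extdM=\dM\cup\{\liff\}$.

\para{Formulae}
Given a set $F$ of Boolean functions, the formulae of $\ML[F]$ are built from
propositional variables with the operators from $F$ and the unary operator
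$\nxt$. Those without $\nxt$ form $\PL[F]$. We write $|\varphi|$ for the
number of nodes of the syntax tree of $\varphi$, and $|\varphi|_\nxt$ for the
number of nodes labelled $\nxt$. Simultaneous substitution of
$\alpha_1,\dots,\alpha_k$ for the variables $x_1,\dots,x_k$ of $\omega$ is
denoted $\omega(\alpha_1,\dots,\alpha_k)$. A set $G$ is \emph{complete} if
each Boolean function of arity $k\ge1$ is defined by a $\PL[G]$-formula in the
variables $x_1,\dots,x_k$. The constants can then be defined with the help of
a dummy variable.

\para{Kripke structures}
A Kripke structure consists of a set of worlds, a binary successor relation on
it, and a truth value for each variable in each world. Boolean operators are
evaluated in the current world, and $\nxt\alpha$ holds in a world if $\alpha$
holds in one of its successors. The class of all structures is $\SK$. Its
subclasses $\ST$ and $\SF$ require the successor relation to be reflexive and
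to be an equivalence relation, respectively. Two formulae are
\emph{equivalent over} a class $\cS$ if they agree in all worlds of all
structures from $\cS$; the default class is $\SK$. Over each of the three
classes, equivalence is preserved by substitution, and sub-formulae may be
replaced by equivalent ones.

\para{Translations}
Let $\kappa\colon\mathbb N\to\mathbb N$. We say that $\ML[F]$ has
\emph{$\kappa$-translations wrt.~$\cS$} in $\ML[G]$ if each
$\varphi\in\ML[F]$ is equivalent over $\cS$ to an $\ML[G]$-formula of size at
most $\kappa(|\varphi|)$. The translations are \emph{polynomial} if $\kappa$
is a polynomial, and \emph{sub-exponential} if $(\log\kappa(n))/n\to0$. Two
logics with polynomial translations in each other are \emph{equally succinct},
or in the same \emph{succinctness class}.

\section{Two succinctness classes suffice}

This section proves Theorem~3.2 and Corollary~3.3 of \cite{BKS25}.

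\begin{thm}\label{T-translation}
Consider finite sets $F$ and $G$ of Boolean functions, where $G$ is complete.
Suppose that $F$ consists of locally monotone functions, or that $G$ does not.
Then $\ML[F]$ has polynomial translations wrt.~$\SK$ in $\ML[G]$.
\end{thm}

Applying the theorem in both directions gives the following.

\begin{cor}\label{C-classes}
Let $G$ be finite and complete. With respect to any class of structures,
$\ML[G]$ lies in the succinctness class of $\ML[\dM]$ if $G$ consists of
locally monotone functions, and in that of $\ML[\extdM]$ otherwise.
\end{cor}

The proof of the theorem has two steps. We first rewrite a single operator and
then a whole formula.

\subsection{Sections yield representations}

\begin{lem}\label{L-representation}
Let $G$ be complete, $f\colon\Bool^k\to\Bool$, and $1\le i\le k$. Suppose that
$f$ is locally monotone, or that some function in $G$ is not. Then
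$f(x_1,\dots,x_k)$ is equivalent to a $\PL[G]$-formula $\omega_{f,i}$ in which
$x_i$ occurs exactly once.
\end{lem}

We call $\omega_{f,i}$ a \emph{representation}. It may contain a dummy
variable, which substitutions leave in place.

\begin{proof}
Call a set $U\subseteq\{0,1,\id,\lnot\}$ \emph{available} if there is a
$\PL[G]$-formula $\gamma(x,\bar y)$ with exactly one occurrence of $x$ that
has every member of $U$ as a section in $x$. For instance, the sections of any
$g\in G$ in any one argument form an available set. If $U$ and $V$ are
available by $\gamma(x,\bar y)$ and $\delta(x,\bar z)$, with $\bar y$ and
$\bar z$ disjoint, then $U\circ V=\{u\circ v\mid u\in U,\ v\in V\}$ is
available by $\gamma(\delta(x,\bar z),\bar y)$. Completeness of $G$ provides
two sets to start from.
\begin{itemize}
\item The set $\{\lnot\}$ is available. Otherwise all functions in $G$, and
  hence all $\PL[G]$-formulae, are increasing in every argument, and $\lnot x$
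  cannot be defined.
\item Some set $\{u,v\}$ with $u\in\{0,1\}$ and $v\in\{\id,\lnot\}$ is
  available. Otherwise, flipping a given argument of a function $g\in G$
  changes its value either always or never. Then $g$ is affine, i.e., the sum
  modulo~$2$ of a constant and some of its arguments. Hence all
  $\PL[G]$-formulae are affine, and $x\land y$ cannot be defined.
\end{itemize}
By composing $\{u,v\}$ with $\{\lnot\}$ on the left if necessary, we can give
the constant either value. Composing on the right keeps the constant and
exchanges $\id$ and $\lnot$. So $\{0,\id\}$ and $\{1,\id\}$ are available, and
with them
\[
  \{0,\id\}\circ\{1,\id\}=\{0,1,\id\}
  \qquad\text{and}\qquad
  \{\lnot\}\circ\{0,1,\id\}=\{0,1,\lnot\}\,.
\]
If some function in $G$ is not locally monotone, then $\{\id,\lnot\}$ is
available, and so is $\{\id,\lnot\}\circ\{0,\id\}=\{0,1,\id,\lnot\}$.

Under either hypothesis, the set of sections of $f$ in the $i$-th argument is
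therefore available, say by $\gamma(x,y_1,\dots,y_m)$. For each assignment to
the variables $x_j$ with $j\ne i$, choose values of $y_1,\dots,y_m$ that give
$\gamma$ the same section as $f$. The value chosen for $y_\ell$ is a Boolean
function of these $x_j$, so it is defined by a $\PL[G]$-formula $\beta_\ell$
without $x_i$ (use a dummy variable if $k=1$). Take
$\omega_{f,i}=\gamma(x_i,\beta_1,\dots,\beta_m)$.
\end{proof}

\subsection{The largest argument is never copied}

\begin{proof}[Proof of Theorem~\ref{T-translation}]
Fix representations $\omega_{f,i}$ for all $f\in F$ and all arguments $i$ by
Lemma~\ref{L-representation}, put $\omega_{\nxt,1}=\nxt x_1$, and fix
$\PL[G]$-formulae for $\top$ and $\bot$. Let the integer $c$ bound the sizes
of these finitely many formulae. We show by induction that each
$\varphi\in\ML[F]$ of size $n$ has an equivalent $\varphi'\in\ML[G]$ with
$|\varphi'|\le cn^c$.

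This is clear for variables and constants. Otherwise
$\varphi=f(\alpha_1,\dots,\alpha_k)$ with $f\in F\cup\{\nxt\}$ and $k\ge1$.
Choose a largest argument $\alpha_i$ and set
$\varphi'=\omega_{f,i}(\alpha_1',\dots,\alpha_k')$, which is equivalent to
$\varphi$. Let $s=|\alpha_i|$ and $t=\min(s,n-s)\ge1$, so that
$|\alpha_j|\le t$ for all $j\ne i$. One node of $\omega_{f,i}$ is replaced by
$\alpha_i'$. Each other node stays, or is replaced by a formula of size at
most $ct^c$. Using $t\le s$ and the binomial theorem, we obtain
\[
  |\varphi'|\le cs^c+c\cdot ct^c
  \le c\,(s^c+cs^{c-1}t)\le c\,(s+t)^c\le cn^c\,.\qedhere
\]
\end{proof}

\section{Two classes for $\mathrm T$ and one class for $\mathrm{S5}$}

It remains to decide whether the two classes of Corollary~\ref{C-classes} are
different.

\subsection{An exponential gap over reflexive structures}

For distinct variables $p,p_0,p_1$, consider the formulae from \cite{BKS25},
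\[
  \varphi_0=p_0\land\nxt\lnot p_0
  \qquad\text{and}\qquad
  \varphi_{n+1}=p_{(n+1)\bmod2}\land(p\liff\nxt\varphi_n)\,.
\]
We evaluate all formulae in one structure from $\ST$. Its worlds are the pairs
$(w,a)$ of a word $w\in\Bool^*$ and a bit $a\in\Bool$. Below, $\varepsilon$ is
the empty word and $ws$ is the word $w$ followed by the bit $s$ (see
Fig.~\ref{F-structure}).
\begin{itemize}
\item The successors of $(\varepsilon,a)$ are $(\varepsilon,0)$ and
  $(\varepsilon,1)$. The variable $p_0$ has the value $a$ in this world, and
  all other variables are false.
\item The successors of $(ws,a)$ are $(ws,0)$, $(ws,1)$, $(w,0)$, and, if
  $a=s$, also $(w,1)$. The variable $p$ has the value $s$ in this world,
  $p_{|ws|\bmod2}$ is true, and all other variables are false.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex]
  \node (x) at (0,1.4) {$(ws,s)$};
  \node (y) at (3.6,1.4) {$(ws,1-s)$};
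  \node (g) at (0,0) {$(w,1)$};
  \node (b) at (3.6,0) {$(w,0)$};
  \draw[<->] (x) -- (y);
  \draw[->] (x) -- (g);
  \draw[->] (x) -- (b);
  \draw[->] (y) -- (b);
\end{tikzpicture}
\caption{The edges leaving the two worlds of the word $ws$, without the loops.}
\label{F-structure}
\end{figure}

For a formula $\psi$ and $a\in\Bool$, let
\[
  D_a(\psi)=\{w\in\Bool^*\mid
  \psi\text{ holds in }(w,a)\text{ and fails in }(w,1-a)\}\,.
\]

\begin{lem}\label{L-many}
The set $D_1(\varphi_n)$ contains all words of length $n$.
\end{lem}

\begin{proof}
We show that $\varphi_n$ has the value $a$ in $(w,a)$ whenever $|w|=n$. For
$n=0$, this is immediate. Assume it for $n$ and let $|w|=n$. Then $\varphi_n$
holds in $(w,1)$ and fails in $(w,0)$. It also fails in $(ws,0)$ and $(ws,1)$,
where its conjunct $p_{n\bmod2}$ is false. So $\nxt\varphi_n$ holds in
$(ws,a)$ exactly if $a=s$, and the value of $\varphi_{n+1}$ there is
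$s\liff(a\liff s)$, which equals $a$.
\end{proof}

\begin{lem}\label{L-few}
If all Boolean operators in $\psi$ are locally monotone, then each of
$D_0(\psi)$ and $D_1(\psi)$ contains at most $|\psi|_\nxt$ non-empty words.
\end{lem}

\begin{proof}
We use induction on $\psi$; let $a\in\Bool$. The claim holds for variables,
since the two worlds of a non-empty word agree on them.

Let $\psi=f(\alpha_1,\dots,\alpha_k)$ with $f$ locally monotone. Put $a_i=a$
if $f$ is increasing in the $i$-th argument, and $a_i=1-a$ otherwise. If the
value of $\psi$ drops when we pass from $(w,a)$ to $(w,1-a)$, then an argument
of the first kind drops or an argument of the second kind rises. Hence
$D_a(\psi)\subseteq\bigcup_iD_{a_i}(\alpha_i)$, and this union contains at
most $\sum_i|\alpha_i|_\nxt=|\psi|_\nxt$ non-empty words.

Let $\psi=\nxt\alpha$ and $ws\in D_a(\psi)$. Then $\alpha$ fails in all common
successors of $(ws,0)$ and $(ws,1)$, in particular in $(w,0)$. But it holds in
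some successor of $(ws,a)$. This can only be $(w,1)$, which forces $s=a$. Thus
every non-empty word in $D_a(\psi)$ has the form $wa$ with $w\in D_1(\alpha)$.
Allowing for $w=\varepsilon$, there are at most $|\alpha|_\nxt+1=|\psi|_\nxt$
such words.
\end{proof}

For $G=\dM$, the next two statements give Lemma~4.2 and Theorem~4.3 of
\cite{BKS25}. Here, $G$ may even be infinite.

\begin{prop}\label{P-diamonds}
Let $G$ be a set of locally monotone functions. If $\psi\in\ML[G]$ is
equivalent to $\varphi_n$ over $\ST$, then $|\psi|_\nxt\ge2^n$.
\end{prop}

\begin{proof}
Our structure is reflexive, so $D_1(\psi)=D_1(\varphi_n)$. For $n\ge1$,
combine Lemmas~\ref{L-many} and~\ref{L-few}. For $n=0$, note that $\varphi_0$
holds in $(\varepsilon,1)$ but fails in the reflexive one-world structure with
the same labelling, so $\psi$ must contain $\nxt$.
\end{proof}

\begin{thm}\label{T-gap}
Let $F$ be a complete set containing a function that is not locally monotone,
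and let $G$ be a set of locally monotone functions. Then $\ML[F]$ has no
sub-exponential translations in $\ML[G]$ wrt.~$\ST$, and hence none
wrt.~$\SK$.
\end{thm}

\begin{proof}
Lemma~\ref{L-representation} gives a $\PL[F]$-formula $\omega$ that is
equivalent to $x_1\land(x_2\liff x_3)$ and contains $x_3$ exactly once. Choose
$\chi_0\in\ML[F]$ equivalent to $\varphi_0$, and put
$\chi_{n+1}=\omega(p_{(n+1)\bmod2},p,\nxt\chi_n)$. Then $\chi_n$ is equivalent
to $\varphi_n$ and has size $|\chi_0|+n|\omega|$. By
Proposition~\ref{P-diamonds}, $\kappa$-translations require
$\kappa(|\chi_0|+n|\omega|)\ge2^n$ for all $n$. Therefore
$\limsup_{m\to\infty}(\log_2\kappa(m))/m\ge1/|\omega|>0$.
\end{proof}

\subsection{No gap over equivalence relations}

The last statement contains Theorem~4.4 of \cite{BKS25}. We cut formulae as is
done there, but count nodes instead of leaves and bound the size directly.
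This removes the need to reduce iterated modalities or to pass through
$\extdM$.

\begin{thm}\label{T-S5}
If $F$ is finite and $G$ is complete, then $\ML[F]$ has polynomial
translations wrt.~$\SF$ in $\ML[G]$.
\end{thm}

\begin{proof}
We may assume $\top,\bot\in F$. Write $\equiv$ for equivalence over $\SF$ and
$\ite(x,y,z)$ for $(x\land y)\lor(\lnot x\land z)$. For formulae $\alpha(x)$
and $\beta$, we have
\begin{equation}\label{E-cut}
  \alpha(\beta)\equiv\ite\bigl(\beta,\alpha(\top),\alpha(\bot)\bigr)
\end{equation}
if $x$ is not in the scope of a $\nxt$ in $\alpha$. It also holds if $\beta$
begins with $\nxt$, because then $\beta$ is constant on each equivalence class
of worlds, and evaluation never leaves a class. Now suppose that $x$ occurs
once in $\alpha$, in the scope of a $\nxt$. Splitting at the innermost such
$\nxt$ gives $\alpha(x)=\alpha_1(\nxt\alpha_2(x))$, and two applications of
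\eqref{E-cut} yield
\begin{equation}\label{E-twocuts}
  \alpha(\beta)\equiv
  \ite\Bigl(\nxt\,\ite\bigl(\beta,\alpha_2(\top),\alpha_2(\bot)\bigr),\,
            \alpha_1(\top),\,\alpha_1(\bot)\Bigr)\,.
\end{equation}
For each $f\in F\cup\{\nxt\}$ of arity $k\ge1$, fix $\ML[G]$-formulae, called
\emph{templates}, that are equivalent to
$\tau_f=\ite(f(x_1,\dots,x_k),y_1,y_0)$ and to $\ite(\nxt\tau_f,z_1,z_0)$. Fix
also $\ML[G]$-formulae for $\top$ and $\bot$, and let $c$ bound the sizes of
all these formulae.

We claim that each $\varphi\in\ML[F]$ with $|\varphi|\le2^h$ is equivalent
over $\SF$ to an $\ML[G]$-formula of size at most $c^{h+1}$. This is clear for
$h=0$. For the induction step, let $2^h<|\varphi|\le2^{h+1}$. Choose an
occurrence of a smallest sub-formula $\beta=f(\beta_1,\dots,\beta_k)$ of size
greater than $2^h$, where $f\in F\cup\{\nxt\}$. Replacing it by a fresh
variable $x$ gives $\alpha(x)$ with $\varphi=\alpha(\beta)$. Then
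$|\beta_j|\le2^h$ for all $j$, and $|\alpha|=|\varphi|-|\beta|+1\le2^h$. By
\eqref{E-cut} or \eqref{E-twocuts}, $\varphi$ is equivalent to a template into
which $\ML[F]$-formulae of size at most $2^h$ are substituted. Translating
these by the induction hypothesis gives size at most $c\cdot c^{h+1}$, as
claimed.

For $|\varphi|=n$, take $h=\lceil\log_2n\rceil$ to get the bound
$c^2n^{\log_2c}$.
\end{proof}

\section{Conclusion}

Corollary~\ref{C-classes} and Theorems~\ref{T-gap} and~\ref{T-S5} recover the
classification of Berkholz, Kuske, and Schwarz: the finite complete bases form
exactly two succinctness classes for $\mathrm K$ and $\mathrm T$, which are
exponentially apart, and a single class for $\mathrm{S5}$. Both sides of the
dichotomy depend on whether some operator has $\id$ and $\lnot$ as sections in
the same argument. If so, every operator can be rewritten without copying its
largest argument. If not, each argument passes on only one of its sets $D_0$
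and $D_1$ in a given direction.

The structure behind our lower bound is neither transitive nor symmetric. We
do not know whether the results of Pfau \cite{Pfa26} for such structures admit
an equally short counting proof.

\end{document}
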